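\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\non}{\mathrm{non}\text{-}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
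\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{A short proof of the Li--Qin theorem\\ on geometric Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth projective variety $X$ over a finitely generated field $k$ of characteristic $p$, Li and Qin proved that the Tate conjecture for divisors holds exactly when $\Br(X_{k^s})^{G_k}[p^\infty]$ has finite exponent, and that a fixed multiple of every class in $\Br(X_{k^s})^{G_k}$ comes from $\Br_{\nr}(K(X))$. We give a short proof of both statements. One correspondence on $X$ supplies all the splittings that are needed, and the $p$-primary part follows from the $\ell$-primary part by counting Frobenius eigenvalues. Syntomic cohomology, the Leray spectral sequence in rigid cohomology and Tate--Shafarevich groups are not used.
\end{abstract}

\section{Introduction}
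We write $\Br(Y)$ for the \'etale cohomology group $H^2(Y,\GG_m)$. A Brauer class of a finitely generated field $K$ is \emph{unramified} if it extends to every discrete valuation ring with fraction field $K$. These classes form the group $\Br_{\nr}(K)$. By purity \cite{Ces}, they extend to every regular integral noetherian scheme with function field $K$. For a smooth projective geometrically integral variety $X$ over a finitely generated field $k$ and a prime $\ell$ invertible in $k$, Tate predicted the following.
\begin{conj}[$T^1(X,\ell)$]
The classes of line bundles on $X$ span $H^2(X_{k^s},\QQ_\ell(1))^{G_k}$.
\end{conj}
Kummer theory turns this into the finiteness of $\Br(X_{k^s})^{G_k}[\ell^\infty]$. In characteristic $p$, D'Addezio \cite{DAd} showed that for abelian varieties the $p$-primary part can be infinite but has finite exponent, and Skorobogatov \cite{Sko} shortened his proof. The general case is the main theorem of Li and Qin \cite{LQ}, which we reprove in full.
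\begin{thm}[Li--Qin]\label{main}
Suppose that $X$ is smooth, projective and geometrically integral over a finitely generated field $k$ of characteristic $p>0$.
\begin{enumerate}[\rm(1)]
\item For each prime $\ell\neq p$, $T^1(X,\ell)$ holds if and only if $\Br(X_{k^s})^{G_k}[p^\infty]$ has finite exponent.
\item The cokernel of $\Br_{\nr}(K(X))\to\Br(X_{k^s})^{G_k}$ is killed by a positive integer.
\end{enumerate}
\end{thm}
The only earlier proof we know is the one in \cite{LQ}. For (1), it compares flat and crystalline direct images over $k$, using syntomic cohomology and Dieudonn\'e theory, and then applies P\'al's $p$-adic form of the Tate conjecture \cite{Pal}. For (2), it uses the rigid Leray spectral sequence, which rests on the proof of Berthelot's conjecture by Ertl and Vezzani \cite{EV}. It also uses the Tate conjecture for abelian varieties and the results of Ertl, Keller and Qin \cite{EKQ} on Tate--Shafarevich groups. The prime-to-$p$ part of (2) is quoted from \cite{EKQ}.

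All of these steps are avoided here, and the prime-to-$p$ part is proved along the way. We do keep the following general theorems, which \cite{LQ} also needs: the theorem of Katz and Messing, the full faithfulness theorems of de Jong and Kedlaya, the theory of weights, and Ambrosi's theorem that crystalline direct images are overconvergent (a weak form of Berthelot's conjecture). They are stated where they are used.

\subsection*{Outline of Proofs}
Let $\FF$ be the algebraic closure of $\FF_p$ in $k^s$, and put $B=\Br(X_{k^s})^{G_{k\FF}}$. Take a smooth projective variety $\CZ$ over a finite field whose function field is finite over $K(X)$. Corestriction gives maps
$$V_\ell\Br(\CZ_\FF)\lra V_\ell B$$
for all primes $\ell$, including $p$. For $\ell\ne p$ they are surjective, by a residue argument.

We construct a correspondence $e$ on $X$ which kills the geometric units and Picard group and is a nonzero scalar on the geometric Brauer group. It shows that the images of the above maps are cut out by one algebraic cycle on $\CZ\times\CZ$. By Katz--Messing, the dimension of the image for $\ell=p$ is the number of $p$-adic units among the Frobenius eigenvalues on $V_\ell B$, $\ell\ne p$. On the other hand, crystalline classes and an $L$-function bound $\dim V_pB$ from above by the same number. So the map is surjective for $\ell=p$ too, and both parts of the theorem follow. Since an upper bound is enough, we never have to pass from a crystalline class back to a Brauer class over an imperfect field or an open base.

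Several ideas are borrowed. The correspondence $e$ is an integral variant of the projectors of Murre \cite{Mur} and Kahn--Murre--Pedrini \cite{KMP}. It packages the method of restriction to curves of Colliot-Th\'el\`ene--Skorobogatov \cite{CTS1} and Yuan \cite{Yua}, which \cite{LQ} applies repeatedly. Alterations and weights are used for these questions in \cite{EKQ}, and (2) is also obtained by a dimension count in \cite{LQ}. Kahn \cite{Kah} cuts out geometric Tate--Shafarevich groups by a projector in order to compare them for all primes, including $p$. The $L$-function argument is that of \cite{Pal}, \cite{Amb} and \cite{DAd2}.

\subsection*{Notations}
\subsubsection*{Varieties}
We put $X^s=X_{k^s}$. If $A=\Pic^0_{X/k,\mathrm{red}}$ is the Picard variety, then $\Pic^0(X^s)=A(k^s)$ and $\NS(X^s)=\Pic(X^s)/\Pic^0(X^s)$. Picard groups are written additively. For an object over $\FF_q$, the subscript $\FF$ means base change from $\FF_q$ to $\FF$. The result may be disconnected.
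\subsubsection*{Cohomology}
Cohomology is \'etale unless indicated, except that $H^2(Y,\QQ_p(1))$ means $(\varprojlim_nH^2_{\fppf}(Y,\mu_{p^n}))[1/p]$. We write $W=W(\FF)$, and $F$ for the crystalline Frobenius.
\subsubsection*{Abelian groups}
The prime $\ell$ may equal $p$ unless this is excluded. We put $V_\ell M=\mathrm{Hom}(\QQ_\ell/\ZZ_\ell,M)[1/\ell]$, and $M(\non p)$ is the prime-to-$p$ torsion of $M$. Roots and eigenvalues are counted with multiplicity, and \emph{unit} means $p$-adic unit when applied to them.

\section{Preliminaries}
In this section $k$ is any field of characteristic $p$, and $f:X\to\mathrm{Spec}(k)$ is smooth, projective and geometrically integral of dimension $d$.

A \emph{correspondence} on $X$ is a formal $\ZZ$-linear combination of pairs of $k$-morphisms $a,b:D\to X$ with $b$ finite and flat. Such a pair acts on cohomology by $a^*$ followed by the norm along $b$. Since $b_*$ is exact on \'etale sheaves, it acts on the complexes $Rf_*\GG_m$ and $Rf_*\mu_n$ ($p\nmid n$), hence on their Leray spectral sequences. Norms commute with base change, so composing correspondences by fibre product composes their actions. The same definitions apply over a base scheme.

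\begin{prop}\label{projector}
There are a correspondence $e$ on $X$ and an integer $N\geq1$ such that $e$ acts as $0$ on $H^0(X^s,\GG_m)$ and on $\Pic(X^s)$, and as $N$ on $\Br(X^s)$.
\end{prop}
\begin{proof}
A solution over $k^s$ is defined over a finite Galois extension $l/k$. Composing its morphisms with $X_l\to X$ gives a correspondence over $k$ which acts geometrically as the sum of its conjugates. This is a solution with $[l:k]N$ in place of $N$. So assume $k=k^s$. Smooth projective curves over $k$ have trivial Brauer group \cite[Thm.~5.6.1]{CTS2}. If $d\le1$ we can therefore take $e=0$. Let $d\geq2$.

Given a smooth connected curve $C\subset X$ and a line bundle $\CL$ on $X\times C$, write $\CL=\CL_1-\CL_2$, where each $\CL_i$ is a globally generated bundle plus $d$ times a very ample one. The sections of $\CL_i$ that vanish on a given geometric fibre $\{x\}\times C$ have codimension $>d$. As $k$ is infinite, some section vanishes on no fibre, and its divisor $D_i$ is finite and flat over $X$. Let $\gamma_\CL$ be the correspondence $D_1-D_2$, with $b$ the projection to $X$ and $a$ the projection to $C\subset X$. It kills $\Br(X)$, because $\Br(C)=0$. For $\xi\in\Pic(X)$ we can write $\xi|_C=\sum n_j[c_j]$ with $c_j\in C(k)$, by Bertini. Then
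\begin{equation}\label{action}
\gamma_\CL(\xi)=\sum n_j\,\CL|_{X\times c_j},
\end{equation}
since both sides equal $\mathrm{pr}_{X*}(c_1(\CL)\cdot\mathrm{pr}_C^*c_1(\xi|_C))$.

Choose very ample bundles $\xi_1,\dots,\xi_m$ generating $\NS(X)$. Let $C_i$ be a smooth intersection of a member of $|\xi_i|$ with $d-2$ hyperplane sections. By the Hodge index theorem, the map $\NS(X)\to\ZZ^m$, $\xi\mapsto(\deg\xi|_{C_i})_i$, has finite kernel. Hence there are $N_2\geq1$ and $\lambda_i\in\Pic(X)$ with
$$N_2\xi-\sum_i\deg(\xi|_{C_i})\lambda_i\in\Pic^0(X)\qquad\text{for all }\xi\in\Pic(X).$$
Pull $\lambda_i$ back to $X\times C_i$. By \eqref{action}, $e_2=N_2-\sum_i\gamma_{\lambda_i}$ maps $\Pic(X)$ into $\Pic^0(X)$.

Let $J$ be the Jacobian of $C=C_1$. By weak Lefschetz, the restriction $A\to J$ has finite kernel. By Poincar\'e reducibility there is a homomorphism $u:J\to A$ such that $A\to J\to A$ is multiplication by some $N_1\geq1$. Fix $c_0\in C(k)$. The morphism $C\to A$, $c\mapsto u([c]-[c_0])$, comes from a line bundle $\CL$ on $X\times C$. By \eqref{action}, $e_1=N_1-\gamma_\CL$ kills $\Pic^0(X)$.

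Finally, let $\gamma_0$ be the pair with $b=\mathrm{id}_X$ and $a$ constant with value $c_0$. Then $e_0=1-\gamma_0$ kills $H^0(X,\GG_m)$ and is the identity on $\Br(X)$. Take $e=e_0e_1e_2$ and $N=N_1N_2$.
\end{proof}

This gives a split form of \cite[Thm.~5.4.12]{CTS2}.
\begin{cor}\label{section}
Let $k\subset k'\subset k^s$, and let $\tau:\Br(X_{k'})\to\Br(X^s)^{G_{k'}}$ be the natural map. Then $e^2$ kills $\ker\tau$, and there is a homomorphism $s$ in the opposite direction with $\tau s=N^4$.
\end{cor}
\begin{proof}
In the spectral sequence $E_2^{i,j}=H^i(k',H^j(X^s,\GG_m))\Rightarrow H^{i+j}(X_{k'},\GG_m)$, the operator $e$ is $0$ on the rows $j=0,1$ and is $N$ on the row $j=2$. So $e^2$ kills $\ker\tau$. Also $N$ kills both differentials leaving $E^{0,2}$. Thus for $\alpha\in\Br(X^s)^{G_{k'}}$ the class $N^2\alpha$ has a lift $\tilde\alpha$, and $s(\alpha)=e^2\tilde\alpha$ does not depend on the lift.
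\end{proof}

The next two lemmas are standard. For the first, compare \cite[\S3]{DAd} and \cite[\S2]{LQ}.
\begin{lem}\label{exponent}
The kernel of $\Br(X^s)\to\Br(X_{\bar k})$ has finite exponent. A subgroup $M\subset\Br(X^s)[p^\infty]$ has finite exponent if and only if $V_pM=0$. A homomorphism $M'\to M$ which is surjective on $V_p$ has a cokernel of finite exponent.
\end{lem}
\begin{proof}
Let $l/k^s$ be finite. Since $X^s$ has a rational point and $\Br(k^s)=0$, the \v Cech spectral sequence of the flat cover $X_l\to X^s$ embeds the kernel of $\Br(X^s)\to\Br(X_l)$ in
$$\check H^1(l/k^s,\Pic_{X/k})\subset H^1_{\fppf}(k^s,\Pic_{X/k}).$$
The Picard scheme is a successive extension of $A$, a finite group scheme and an \'etale group scheme. Smooth groups have no $H^1$ over $k^s$, so the order of the finite piece kills the right side. This proves the first claim.

The group $\Br(X_{\bar k})[p^\infty]$ is the direct sum of some $(\QQ_p/\ZZ_p)^m$ and a group of finite exponent (\cite[II.5.9]{Ill}; see \cite[Thm.~A.1]{Sko}). So for large $n$ the group $p^nM$ is a subquotient of $(\QQ_p/\ZZ_p)^m$, and for larger $n$ it is divisible. It is then the union of the images of the homomorphisms $\QQ_p/\ZZ_p\to M$. Multiplying such a homomorphism by $p$ does not change its image. The other two claims follow.
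\end{proof}

\begin{lem}\label{cores}
Let $\CO$ be a discrete valuation ring with fraction field $K$, and let $L/K$ be finite. Assume that $L/K$ is separable or that $\CO$ is excellent. If $L$ is the function field of an integral variety $\CY$ which is proper over a subfield of $\CO$, then $\cores_{L/K}$ maps $\Br(\CY)$ into $\Br(\CO)$.
\end{lem}
\begin{proof}
The integral closure $\CO'$ of $\CO$ in $L$ is a Dedekind ring, finite and flat over $\CO$. By properness $\mathrm{Spec}(L)\to\CY$ extends to $\mathrm{Spec}(\CO')$. Pull back to $\CO'$ and take the norm.
\end{proof}

\section{Proof of Theorem \ref{main}}
From now on $k$ is finitely generated, with field of constants $\FF_q$, $q=p^\nu$. Put $k'=k\FF$ and $K=K(X)$, and fix $e$ and $N$ as in Proposition \ref{projector}. The geometric Frobenius $\phi\in G_{\FF_q}=G_k/G_{k'}$ acts on
$$B=\Br(X^s)^{G_{k'}},\qquad\text{and}\qquad B^\phi=\Br(X^s)^{G_k}.$$
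By de Jong's theorem on alterations \cite[Thm.~4.1]{dJ1}, some finite separable extension $L$ of $K$ is the function field of a smooth projective integral variety $\CZ$ over $\FF_q$. Lemma \ref{cores} and purity give a $\phi$-equivariant map
$$r:\Br(\CZ_\FF)\xrightarrow{\ \cores_{L/K}\ }\Br(X_{k'})\lra B.$$
We deduce Theorem \ref{main} from the following more precise result, which is proved in Sections \ref{frob}--\ref{upperproof}.

\begin{thm}\label{key}
\begin{enumerate}[\rm(a)]
\item The prime-to-$p$ part of $B^\phi/r(\Br(\CZ_\FF)^\phi)$ has finite exponent.
\item For every prime $\ell$, the map $r:V_\ell\Br(\CZ_\FF)\to V_\ell B$ has a $\phi$-equivariant section.
\item There is $P\in\QQ[t]$ which is the characteristic polynomial of $\phi$ on $V_\ell B$ for all $\ell\ne p$. The eigenvalues of $\phi$ on $V_pB$ are the unit roots of $P$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
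For $\ell\ne p$, the operator $e/N$ splits the Kummer sequence of $G_k$-modules
\begin{equation}\label{kummer}
0\lra\NS(X^s)\otimes\QQ_\ell\lra H^2(X^s,\QQ_\ell(1))\lra V_\ell\Br(X^s)\lra0.
\end{equation}
Taking norms of line bundles shows that $\Pic(X)$ spans the $G_k$-invariants of the left term. So $T^1(X,\ell)$ says that $(V_\ell B)^\phi=0$. By (c), this is equivalent to $P(1)\neq0$. Since $1$ is a unit, it is also equivalent to the vanishing of $(V_pB)^\phi=V_p(B^\phi)$. Now Lemma \ref{exponent} gives (1).

By (b), the map $r:\Br(\CZ_\FF)^\phi\to B^\phi$ is surjective on $V_p$. By Lemma \ref{exponent} and (a), its cokernel has finite exponent. So does the cokernel of $\Br(\CZ)\to\Br(\CZ_\FF)^\phi$, by Corollary \ref{section} applied to $\CZ$ over its field of constants. The composite $\Br(\CZ)\to B^\phi$ factors through $\Br_{\nr}(K)$ by Lemma \ref{cores}. This proves (2).
\end{proof}

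\section{Frobenius Eigenvalues and the Prime-to-$p$ Part}\label{frob}
Let $I_\ell\subset V_\ell B$ be the image of $V_\ell\Br(\CZ_\FF)$. The proof of Theorem \ref{key} has three steps.

\begin{prop}\label{tame}
Theorem \ref{key}(a) holds, and $I_\ell=V_\ell B$ for $\ell\neq p$.
\end{prop}

\begin{prop}\label{lower}
For every $\ell$, the map $r:V_\ell\Br(\CZ_\FF)\to I_\ell$ has a $\phi$-equivariant section. For $\ell\ne p$, the characteristic polynomial $P$ of $\phi$ on $I_\ell$ lies in $\QQ[t]$ and is independent of $\ell$. The eigenvalues of $\phi$ on $I_p$ are the unit roots of $P$.
\end{prop}

\begin{prop}\label{upper}
The dimension of $V_pB$ is at most the number of unit roots of $P$.
\end{prop}

The last two propositions force $I_p=V_pB$, so the three together prove Theorem \ref{key}.

Spread $X$ out to a smooth projective morphism $f:\CX\to U$, where $U$ is a smooth affine variety over $\FF_q$ with function field $k$. After shrinking $U$, the correspondence $e$ extends to $\CX/U$. Choose dense open subsets $\CZ^\circ\subset\CZ$ and $\CX^\circ\subset\CX$ such that $L/K$ comes from a finite \'etale morphism $g:\CZ^\circ\to\CX^\circ$.

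\begin{lem}\label{spread}
Let $(S,G)$ be $(U,G_k)$ or $(U_\FF,G_{k'})$, and let $p\nmid n$. For every $\alpha\in\Br(X^s)^G[n]$, the class $N^3\alpha$ comes from $\Br(\CX_S)[n]$.
\end{lem}
\begin{proof}
Lift $\alpha$ to $v\in H^2(X^s,\mu_n)$. The conjugates of $v$ under $G$ differ from $v$ by elements of $\Pic(X^s)/n$, so $ev$ is $G$-invariant. The sheaves $R^jf_*\mu_n$ are locally constant, so $ev\in H^0(S,R^2f_*\mu_n)$. For $j=0,1$ these sheaves are killed by $e$, since their generic stalks are $\mu_n(k^s)$ and $\Pic(X^s)[n]$. Hence, in the Leray spectral sequence, $d_2(e^2v)=0$ and $d_3(e^3v)=0$. So $e^3v$, which lifts $N^3\alpha$, comes from $H^2(\CX_S,\mu_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
Let $\Delta$ be the codimension one part of the smooth locus of the reduced scheme $\CZ\setminus\CZ^\circ$. Purity \cite[\S3.7]{CTS2} gives the exact residue sequence
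$$0\lra\Br(\CZ)(\non p)\lra\Br(\CZ^\circ)(\non p)\stackrel{\partial}{\lra}H^1(\Delta,\QQ/\ZZ)(\non p),$$
and a compatible $\phi$-equivariant sequence over $\FF$. So if $\alpha\in\Br(\CX_\FF)(\non p)$ and $\partial g^*\alpha=0$, then $g^*\alpha\in\Br(\CZ_\FF)$ and
\begin{equation}\label{rescor}
r(g^*\alpha)=[L:K]\,\alpha|_{X^s}.
\end{equation}

By Katz--Lang \cite[Thm.~1]{KL}, the image of $H^1(\Delta,\QQ/\ZZ)(\non p)$ in $H^1(\Delta_\FF,\QQ/\ZZ)$ is finite, say of order $N'$. So for $\alpha\in\Br(\CX)(\non p)$, the base change of $N'g^*\alpha$ lies in $\Br(\CZ_\FF)^\phi$. By Lemma \ref{spread} and \eqref{rescor}, the integer $N^3N'[L:K]$ kills the group in (a).

Let $\ell\neq p$. The groups $\Br(\CX_\FF)[\ell^n]$ are finite, so Lemma \ref{spread} shows that $V_\ell\Br(\CX_\FF)\to V_\ell B$ is surjective. By \eqref{rescor}, it sends the kernel of $\partial g^*$ into $I_\ell$. Thus $V_\ell B/I_\ell$ is a subquotient of $H^1(\Delta_\FF,\QQ_\ell)$, which has weights $\geq1$ because $\Delta$ is smooth \cite[Cor.~3.3.5]{Del}. But by \eqref{kummer}, $V_\ell B$ is a summand of $H^0(U_\FF,R^2f_*\QQ_\ell(1))$. This space is pure of weight $0$, as it embeds in the stalk at a closed point. Hence $I_\ell=V_\ell B$.
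\end{proof}

\section{Proof of Proposition \ref{lower}}
\subsection{Varieties over finite fields}
We use three classical facts.
\begin{enumerate}
\item[(F1)] \cite[II.5.5, II.5.8]{Ill} For $Y$ smooth and projective over an algebraically closed field of characteristic $p$, the map $d\log$ identifies $H^2(Y,\QQ_p(1))$ with $H^2_{\crys}(Y)[1/p]^{F=p}$, compatibly with pullbacks and divisor classes. This space is an extension of $V_p\Br(Y)$ by $\NS(Y)\otimes\QQ_p$.
\item[(F2)] (Dieudonn\'e--Manin) Let $E$ be an $F$-isocrystal over $\FF_q$, and put $E_W=E\otimes_{W(\FF_q)}W$. Then $E_W^{F=p}\otimes_{\ZZ_p}W$ is the \emph{unit part} of $E_W$, that is, the summand on which the linear map $q^{-1}F^\nu\otimes1$ has unit eigenvalues.
\item[(F3)] (\cite[Thm.~2]{KM}, with the cycle classes of \cite{GM}) Let $\CY$ be smooth and projective over $\FF_q$, of pure dimension $n$. An $n$-cycle on $\CY\times\CY$ with rational coefficients has the same characteristic polynomial on $\ell$-adic $H^2$ for all $\ell\ne p$ and on crystalline $H^2$, and this polynomial lies in $\QQ[t]$. (If $\CY_\FF$ is disconnected, compute the traces of all powers component by component.)
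\end{enumerate}

For such a $\CY$, let $H_\ell(\CY)$ be the quotient of $H^2(\CY_\FF,\QQ_\ell(1))$ if $\ell\neq p$, and of $H^2_{\crys}(\CY_\FF/W)[1/p]$ if $\ell=p$, by the span of the divisor classes. There is an inclusion
$$V_\ell\Br(\CY_\FF)\subset H_\ell(\CY),$$
compatible with pullbacks, which is an equality for $\ell\ne p$. Let $\phi$ act on $H_\ell(\CY)$ as $q^{-1}\mathrm{Fr}^*$, where $\mathrm{Fr}$ is the $\FF$-linear $q$-Frobenius of $\CY_\FF$. This extends the Galois action of $\phi$ on $V_\ell\Br(\CY_\FF)$, because the absolute $q$-Frobenius acts as $q$ on the Brauer group. By (F1) and (F2), the unit part of $H_p(\CY)$ is $V_p\Br(\CY_\FF)\otimes_{\ZZ_p}W$.

\subsection{An algebraic projector}
For every prime $\ell$, define the $\phi$-equivariant map
$$\pi=\frac{1}{N^2[L:K]}\;\res_{L/K}\circ e^2\circ\cores_{L/K}:\ V_\ell\Br(\CZ_\FF)\lra V_\ell\Br(L_\FF).$$

\begin{lem}\label{algebraic}
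The map $\pi$ takes values in $V_\ell\Br(\CZ_\FF)$. There is a cycle $\theta$ on $\CZ\times\CZ$, with rational coefficients and independent of $\ell$, whose action on each $H_\ell(\CZ)$ commutes with $\phi$ and extends $\pi$.
\end{lem}
\begin{proof}
For a pair $(a,b)$, the value of its action on $\alpha\in\Br(X_{k'})$ at the generic point is the pairing of $\alpha$ with the zero-cycle $a_*[D\times_{b,X}\mathrm{Spec}(K)]$ on $X_K$ \cite[\S3.8]{CTS2}. So there is a zero-cycle $z$ on $X_K$ with $e^2\alpha=\langle\alpha,z\rangle$ in $\Br(K_\FF)$ for all $\alpha$. On a smooth proper variety this pairing respects rational equivalence, also for $p$-torsion classes \cite[Prop.~3.1]{ABBB}. Over $\bar K$ we can move $z$ into any dense open subset. Hence, over some finite extension $L'$ of $L$, the cycle $z$ is equivalent to a combination of points $x\in X(L')$ that lie in $\CX^\circ$ and whose fibres under $g$ split completely. For such a point and $\beta\in\Br(\CZ_\FF)$ we have
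$$x^*\cores_{L/K}(\beta)=\sum_{g(y)=x}y^*\beta.$$
Let $y_j\in\CZ(L')$ be the points that occur. Enlarging $L'$ by an alteration, we may assume that it is the function field of a smooth projective variety $\CY/\FF_q$ on which the $y_j$ and the inclusion $L\subset L'$ define morphisms $y_j,h:\CY\to\CZ$. We obtain $c_j\in\QQ$, independent of $\ell$, such that
\begin{equation}\label{pullbacks}
h^*\pi(\beta)=\sum_jc_j\,y_j^*\beta\quad\text{in }V_\ell\Br(L'_\FF),\qquad\text{for all }\beta\in V_\ell\Br(\CZ_\FF).
\end{equation}
Apply $\cores_{L'/L}$. By Lemma \ref{cores} and purity, $\deg(h)\pi(\beta)\in V_\ell\Br(\CZ_\FF)$, which is the first claim.

Thus \eqref{pullbacks} holds in $V_\ell\Br(\CY_\FF)\subset H_\ell(\CY)$. The Gysin map $h_*$ preserves divisor classes, commutes with $\phi$, and satisfies $h_*h^*=\deg(h)$. Applying it to \eqref{pullbacks} shows that $\theta=\deg(h)^{-1}\sum_jc_j\,h_*y_j^*$ has the required properties.
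\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Since $e$ acts as $N$ on $B$, we have $r\pi=r$. By Corollary \ref{section}, $\pi$ kills $\ker r$. So $\pi$ is idempotent, and $r$ maps its image isomorphically onto $I_\ell$. This gives the section.

The characteristic polynomials of $\theta$ and $\theta\phi$ on $H_\ell(\CZ)$ are rational and independent of $\ell$, including $\ell=p$. Indeed, they are those of (F3) divided by those on $\NS(\CZ_\FF)\otimes\QQ$. For $\ell\neq p$ we have $\theta=\pi$ on $H_\ell(\CZ)$, so the nonzero eigenvalues of $\theta\phi$ are the eigenvalues of $\phi$ on $I_\ell$. This proves the assertion about $P$.

It also follows that, on $H_p(\CZ)$, the eigenvalues of $\theta$ lie in $\{0,1\}$ and the nonzero eigenvalues of $\theta\phi$ are the roots of $P$. As $\theta$ and $\phi$ commute, the unit eigenvalues of $\theta\phi$ all occur on the unit part $V_p\Br(\CZ_\FF)\otimes W$. There $\theta=\pi\otimes1$, so they are exactly the eigenvalues of $\phi$ on $I_p$.
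\end{proof}

\section{Proof of Proposition \ref{upper}}\label{upperproof}
\subsection{$F$-isocrystals}
Let $R$ be a $p$-adically complete smooth lift of $\CO(U)$ over $W(\FF_q)$, with a lift of Frobenius. We use the following results.
\begin{enumerate}
\item[(F4)] The crystalline direct image $\CE=R^2f_{\crys*}\CO\otimes\QQ$ is a convergent $F$-isocrystal on $U$. Its value on $R$ is $H^2_{\crys}(\CX/R)[1/p]$, and its fibre at a closed point $x$ is $H^2_{\crys}(\CX_x)[1/p]$ (\cite[\S3]{Ogu}, \cite[Appendix]{Mor}). It comes from an overconvergent $F$-isocrystal $\CE^\dagger$ \cite[Thm.~6.5.4.1]{Amb}.
\item[(F5)] \cite[Thm.~1.1]{dJ2} For a discrete valuation ring of characteristic $p$ with a $p$-basis, restriction of nondegenerate $F$-crystals to the generic point is fully faithful.
\item[(F6)] \cite[Thm.~1.1]{Ked1} On a smooth variety, the functor from overconvergent to convergent $F$-isocrystals is fully faithful.
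\item[(F7)] Let $\CF$ be a lisse $\QQ_\ell$-sheaf or an overconvergent $F$-isocrystal on $U$ which is pure of weight $0$, with rational local Frobenius polynomials. Put $m=\dim U$, and use geometric \'etale or rigid cohomology. Then
$$L(\CF,t)=\prod_{i=0}^{2m}\det(1-t\phi\mid H^i_c(\CF))^{(-1)^{i+1}},$$
the space $H^i_c(\CF)$ has weights $\le i$, and $H_c^{2m}(\CF)\cong H^0(\CF^\vee)^\vee(-m)$. See \cite{Del} in the first case, and \cite[Thm.~6.3]{ELS}, \cite[Thm.~5.3.2]{Ked3}, \cite[Thm.~1.2.3]{Ked2} in the second.
\end{enumerate}

Put $R'=R\,\widehat\otimes_{W(\FF_q)}W$, and let $\Lambda$ be the completion of $R'_{(p)}$, a Cohen ring of $k'$. Let $M$ be $H^2_{\crys}(\CX/R)$ modulo torsion. After shrinking $U$ it is free. With its Gauss--Manin connection $\nabla$ and its Frobenius $F$, it is then a nondegenerate $F$-crystal. Put
$$T=(M\otimes_R\Lambda)^{\nabla=0,\,F=p}[1/p],\qquad E=H^0_{\rig}(U,\CE^\dagger),\qquad\rho=\operatorname{rank}\NS(X^s)^{G_{k'}}.$$

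\begin{lem}\label{classes}
$\rho+\dim V_pB\leq\dim_{\QQ_p}T$.
\end{lem}
\begin{proof}
Let $J$ be the image of $H^2(X_{k'},\QQ_p(1))$ in $H^2(X_{\bar k},\QQ_p(1))$. The maps
$$H^2(X_{k'},\QQ_p(1))\lra V_p\Br(X_{k'})\lra V_pB$$
are surjective: the first by Kummer theory, as the system $\Pic(X_{k'})/p^n$ has surjective transition maps, and the second by Corollary \ref{section}. By Lemma \ref{exponent}, $V_pB$ injects into $V_p\Br(X_{\bar k})$. So $J$ surjects onto $V_pB$. The kernel contains the span of $\Pic(X_{k'})$, which has dimension $\rho$. Hence $\dim J\geq\rho+\dim V_pB$.

The map $d\log$ from $H^2_{\fppf}(Y,\mu_{p^n})=H^1(Y,\CO_Y^\times/p^n)$ to $H^2_{\crys}(Y/W_n)$ is defined and functorial for all $Y$ smooth over a perfect field \cite[I.3.23, II.1.4]{Ill}. By passage to the limit it is defined for $X_{k'}$. Choose a lift $\Lambda\to W(\bar k)$ of $k'\subset\bar k$. The map from $H^2(X_{k'},\QQ_p(1))$ to $H^2_{\crys}(X_{\bar k})[1/p]$ then factors through
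$$H^2_{\crys}(X_{k'}/W)[1/p]\lra H^2_{\crys}(X_{k'}/\Lambda)[1/p]=(M\otimes_R\Lambda)[1/p],$$
where the equality is base change along the flat map $R\to\Lambda$. Classes coming from the left side are horizontal, and classes coming from $d\log$ satisfy $F=p$. So the map factors through $T$. By (F1) its image is isomorphic to $J$, whence $\dim J\le\dim T$.
\end{proof}

\begin{lem}\label{extend}
$T=E_W^{F=p}$.
\end{lem}
\begin{proof}
Let $v\in M\otimes_R\Lambda$ be horizontal with $Fv=pv$. For a point $x\in U_\FF$ of codimension one, let $R'_x\subset\Lambda$ be the $p$-adic completion of the local ring of $R'$ at $x$. We may view $v$ as a morphism of nondegenerate $F$-crystals over $k'$, so (F5) gives $v\in M\otimes_RR'_x$. Now $\bigcap_xR'_x=R'$ inside $\Lambda$: modulo $p$ this is the normality of $U_\FF$, and it follows in general by successive approximation. As $M$ is free, $v\in M\otimes_RR'$.

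Lift a basis of $\FF/\FF_q$ to elements $w_i\in W$. Then $v=\sum v_i\otimes w_i$ for unique $v_i\in M$ tending to $0$, and each $v_i$ is horizontal. The space $H^0(U,\CE)=M^{\nabla=0}[1/p]$ embeds in a fibre of $\CE$, so it is finite-dimensional. Therefore $v\in H^0(U,\CE)\otimes W$. Finally, (F6) applied to the morphism $H^0(U,\CE)\otimes\CO\to\CE$, whose source is a constant $F$-isocrystal, gives $H^0(U,\CE)=E$. So $T\subset E_W^{F=p}$, and the other inclusion is clear.
\end{proof}

\begin{lem}\label{lfunction}
For $\ell\neq p$, the characteristic polynomial of $q^{-1}F^\nu$ on $E$ equals that of $\phi$ on $H^2(X^s,\QQ_\ell(1))^{G_{k'}}$.
\end{lem}
\begin{proof}
These are the Frobenius polynomials of $H^0(\CF)$ for $\CF=\CE^\dagger(1)$ and for $\CF=R^2f_*\QQ_\ell(1)$. By (F3), (F4) and the Weil conjectures, both objects are pure of weight $0$ with the same rational local polynomials. So $L(\CF^\vee,t)$ is the same for both. Embed the coefficient fields in $\mathbb{C}$. By (F7), only $H^{2m}_c(\CF^\vee)$ contributes zeros or poles on the circle $|t|=q^{-m}$. The poles there are the numbers $\lambda q^{-m}$, where $\lambda$ runs through the eigenvalues on $H^0(\CF)$. So the two lists of eigenvalues agree for any choice of embeddings.
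\end{proof}

\subsection{End of the proof}
By Lemma \ref{extend} and (F2), $\dim T$ is the number of unit eigenvalues of $q^{-1}F^\nu$ on $E$. By Lemma \ref{lfunction} and the split sequence \eqref{kummer}, we may count them on
$$(\NS(X^s)^{G_{k'}}\otimes\QQ_\ell)\oplus V_\ell B,\qquad\ell\ne p.$$
The first summand contributes $\rho$ roots of unity. By Propositions \ref{tame} and \ref{lower}, the second contributes the unit roots of $P$. Lemma \ref{classes} now gives Proposition \ref{upper}. This finishes the proofs of Theorems \ref{key} and \ref{main}.\qed

\end{document}
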